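\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\RF}{RF}
\DeclareMathOperator{\Ap}{Ap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\type}{type}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Almost symmetric semigroups with four generators]{Almost symmetric numerical semigroups with four generators, by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the structure theorem for almost symmetric numerical semigroups with $4$ generators. One counting identity shows that the type is at most $3$. In type $2$, Komeda's normal form is read off from a tournament on $4$ vertices. In type $3$, the equality case of the count shows that the defining ideal is generated by $6$ or $7$ RF-relations, and tells us when the seventh is needed.
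\end{abstract}

\maketitle

\section*{Introduction}

Let $H=\langle n_1,n_2,n_3,n_4\rangle$ be a numerical semigroup with $4$ minimal generators, and let $I_H\subset K[x_1,\ldots,x_4]$ be the defining ideal of its semigroup ring over a field $K$ (the terminology is recalled in \S 1). In general neither the type of $H$ nor the number of generators of $I_H$ is bounded. Both become very small if $H$ is almost symmetric in the sense of Barucci and Fr\"oberg \cite{BF}.

\medskip
The structure theorem for such semigroups, as presented by Herzog and Watanabe \cite{HW}, has three parts. If the type is $2$, then $H$ has an explicit normal form and $I_H$ has $5$ generators; this goes back to Komeda \cite{Ko}. The type never exceeds $3$; this was conjectured by Numata and proved by Moscariello \cite{Mo}, who introduced row-factorization matrices (RF-matrices) for the purpose. If the type is $3$, then $I_H$ is minimally generated by $6$ or $7$ RF-relations, and $7$ generators force $n_1+n_4=n_2+n_3$ when the $n_i$ are in increasing order. Eto \cite{E} obtained the bound and structure theorems by another approach. The purpose of this paper is to prove all three parts directly from the definitions. They are Theorems~\ref{komeda}, \ref{type} and \ref{seven}.

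\medskip
The largest saving is in the bound on the type. The proofs in \cite{Mo} and \cite{HW} count zeros in RF-matrices in order to find rows with a single positive entry. Together with a lemma on columns, which rests on the theory of $3$-generated semigroups, this gives $\type(H)\le 5$. The types $5$ and $4$ are then excluded by separate arguments. The extension to nearly Gorenstein semigroups in \cite{MS} uses the almost symmetric case as an input. We keep Moscariello's idea of counting, but we count the \emph{integers} $f+n_i$ which the rows factorize, and we record how many rows belong to the same integer. His inequality then becomes an identity, and $\type(H)\le3$ follows at once. The properties of RF-matrices that are needed in type $3$ come out as the equality case.

\medskip
For Komeda's theorem we observe that the possible positive entries of the RF-matrix form a tournament, which fixes the shape of the matrix from the start. For the generators of $I_H$, the mapping cone of \cite{HW} is replaced by a count of connected components of graphs on $4$ vertices, so that no free resolutions are used. Steps taken over from earlier work are indicated where they occur. We do not discuss the application to shifted families in \cite[\S 7]{HW}.

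\section{Basic concepts}

Throughout, $H$ is a numerical semigroup with minimal generators $n_1,\ldots,n_4$, listed in any order.

\medskip\noindent
{\em Pseudo-Frobenius numbers.} Let $F$ be the largest integer outside $H$, and let $g=|\NN\setminus H|$. We write $\PF(H)$ for the set of integers $f\notin H$ such that $f+h\in H$ for all $0\ne h\in H$, and we put
\[
\type(H)=|\PF(H)|,\qquad \PF'(H)=\PF(H)\setminus\{F\},\qquad p=|\PF'(H)|.
\]
One calls $H$ {\em almost symmetric} if $2g=F+\type(H)$, and {\em pseudo-symmetric} if moreover $\type(H)=2$. Almost symmetry will only be used in the following well-known form, cf.\ \cite{BF}, \cite{N}.

\begin{Lemma}\label{three}
Let $H$ be almost symmetric. Then each $z\in\ZZ$ satisfies exactly one of the conditions
\[
z\in H,\qquad F-z\in H,\qquad z\in \PF'(H).
\]
In particular, $z\in\PF'(H)$ if and only if $F-z\in\PF'(H)$.
\end{Lemma}

\begin{proof}
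The first two conditions exclude each other. Outside $[0,F]$ one of them holds, and inside $[0,F]$ each holds $F+1-g$ times. So exactly $2g-F-1=p$ integers satisfy neither. The $p$ elements of $\PF'(H)$ are among them, since $F\notin H$.
\end{proof}

\noindent
{\em Factorizations and Apery sets.} A {\em factorization} of $h\in H$ is an expression $h=\sum a_in_i$ with $a_i\in\NN$. We say that $h$ has {\em UF} if it has only one. Let $\alpha_k\ge2$ be the least positive integer such that $\alpha_kn_k$ has a factorization not involving $n_k$. The Apery set $\Ap(n_k,H)=\{h\in H: h-n_k\notin H\}$ has $n_k$ elements. If $h,h'\in H$ and $h+h'$ has UF, or lies in $\Ap(n_k,H)$, then the same holds for $h$.

\medskip\noindent
{\em The defining ideal and RF-matrices.} Grade $S=K[x_1,\ldots,x_4]$ by $\deg x_i=n_i$, so that the factorizations of $h$ correspond to the monomials of degree $h$, and let $\mm=(x_1,\ldots,x_4)$. The prime ideal $I_H$ is the kernel of $S\to K[t]$, $x_i\mapsto t^{n_i}$. It is spanned by the differences of monomials of equal degree, and $\dim_KS/(I_H,x_k)=n_k$. Its minimal number of generators is denoted by $\mu(I_H)$.

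An {\em RF-matrix} $\RF(f)$ of $f\in\PF(H)$ is a $4\times4$ matrix $(a_{ij})$ with $a_{ii}=-1$ such that $f+n_i=\sum_{j\ne i}a_{ij}n_j$ is a factorization for each $i$. Let $v$ be the difference of two of its rows, with positive and negative parts $v^+$ and $v^-$. Then $x^{v^+}-x^{v^-}\in I_H$. As in \cite{HW}, this binomial is called an {\em RF-relation} if $f\in\PF'(H)$. The restriction $f\neq F$ matters: without it, these binomials generate $I_H$ for every numerical semigroup \cite{EMMNSW}.

\section{Factorizations of $f+n_i$}

For $h\in\ZZ$ we consider the disjoint sets
\[
\supp(h)=\{j: h-n_j\in H\},\qquad R(h)=\{i: h-n_i\in\PF'(H)\}.
\]
The first lists the generators which occur in some factorization of $h$. The second lists the rows of RF-matrices in which $h$ is factorized. Both are non-empty if $h$ belongs to
\[
X=\{f+n_i: f\in\PF'(H),\ 1\le i\le4\}.
\]
Part (i) of the next lemma is a variant of \cite[Lemma 2.4]{HW}.

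\begin{Lemma}\label{pure}
Let $f\in\PF'(H)$.
\begin{enumerate}
\item[{\em (i)}] If $\supp(f+n_i)=\{k\}$, then $f+n_i=(\alpha_k-1)n_k$.
\item[{\em (ii)}] If $f+n_i=\lambda n_k$ and $j\ne i$, then the coefficient of $n_k$ in any factorization of $f+n_j$ is less than $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $i\ne k$ and $f+n_i=\lambda n_k$ with $\lambda<\alpha_k$. Since $(\lambda+1)n_k=n_i+(f+n_k)$ and $k\notin\supp(f+n_k)$, we also have $\lambda+1\ge\alpha_k$.

(ii) Otherwise $n_j-n_i\in H$, whereas $n_j$ is a minimal generator.
\end{proof}

\section{Komeda's structure theorem via tournaments}

\begin{Theorem}[{\cite{Ko}, \cite[\S 4]{HW}}]\label{komeda}
Let $H$ be pseudo-symmetric. Then the generators can be numbered so that the following holds.
\begin{enumerate}
\item[{\em (i)}] $F/2$ has exactly one RF-matrix. For some $\beta$ with $0<\beta<\alpha_2-1$ it is
\[
\RF(F/2)=\begin{pmatrix}
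-1&\alpha_2-1&0&0\\
0&-1&\alpha_3-1&0\\
\alpha_1-1&0&-1&\alpha_4-1\\
\alpha_1-1&\beta&0&-1
\end{pmatrix}.
\]
\item[{\em (ii)}] $F+n_2$ has UF, and $n_2=\alpha_1\alpha_4(\alpha_3-1)+1$.
\item[{\em (iii)}] $I_H$ is minimally generated by the RF-relations
\begin{gather*}
x_1^{\alpha_1}-x_2^{\alpha_2-1-\beta}x_4,\quad
x_2^{\alpha_2}-x_1x_3^{\alpha_3-1},\quad
x_3^{\alpha_3}-x_1^{\alpha_1-1}x_2x_4^{\alpha_4-1},\\
x_4^{\alpha_4}-x_2^{\beta}x_3,\quad
x_3^{\alpha_3-1}x_4-x_1^{\alpha_1-1}x_2^{\beta+1}.
\end{gather*}
\end{enumerate}
\end{Theorem}

\begin{proof}
{\em Step 1.} By Lemma~\ref{three} we have $\PF'(H)=\{f\}$ with $f=F/2$, and for $z\ne0$ exactly one of $f+z$ and $f-z$ lies in $H$. Write $i\to j$ if $j\in\supp(f+n_i)$. Taking $z=n_i-n_j$, we see that any two indices are joined by exactly one arrow. Every index has an outgoing arrow, so the out-degrees are $1,1,1,3$ or $1,1,2,2$.

In the first case we may assume that $1\to2\to3\to1$, so that
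\[
f+n_1=\lambda_2n_2,\qquad f+n_2=\lambda_3n_3,\qquad f+n_3=\lambda_1n_1.
\]
Then $3f=\sum_{k=1}^3(\lambda_k-1)n_k$, and Lemma~\ref{pure}(ii) gives $F-n_4=3f-(f+n_4)\in H$, which is impossible.

So there are two indices of out-degree $1$. Call them $1$ and $2$, and number so that $1\to2\to3$. The other arrows must be $3\to1$, $4\to1$, $4\to2$ and $3\to4$. Choose arbitrary factorizations
\begin{align*}
f+n_1&=bn_2, & f+n_3&=a'n_1+dn_4,\\
f+n_2&=cn_3, & f+n_4&=an_1+\beta n_2.
\end{align*}
The two on the left are unique. By Lemma~\ref{pure}, $b=\alpha_2-1$, $c=\alpha_3-1$ and $\beta<b$. Taking differences, we get
\begin{align}
(a+1)n_1&=(b-\beta)n_2+n_4,\label{r1}\\
n_1+cn_3&=(b+1)n_2,\label{r2}\\
(c+1)n_3&=a'n_1+n_2+dn_4,\label{r3}\\
(d+1)n_4&=(a-a')n_1+\beta n_2+n_3,\label{r4}\\
cn_3+n_4&=an_1+(\beta+1)n_2.\label{r5}
\end{align}

{\em Step 2.} We have $2\notin\supp(f+n_3)$ and $4\notin\supp(f+n_4)$. Hence by \eqref{r1}, the coefficient of $n_1$ is at most $a$ in every factorization of $f+n_3$ or $f+n_4$. In particular $a'\le a$. Since our factorization of $f+n_4$ was arbitrary, it also follows that $f+n_4$ has UF. Therefore $a,\beta>0$, the element $an_1$ has UF, and $\alpha_1=a+1$ by \eqref{r1}.

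\smallskip
{\em Step 3.} By \eqref{r1}--\eqref{r5}, no monomial of the ideal
\[
Q=(x_2,\ x_1^{a+1},\ x_1x_3^c,\ x_3^{c+1},\ x_4^{d+1},\ x_3^cx_4)
\]
has its degree in $\Ap(n_2,H)$. The monomials outside $Q$ are $x_3^c$ and the divisors of $w=x_1^ax_3^{c-1}x_4^d$.

The integer $an_1-n_2$ is not in $H$, since $an_1$ has UF. It is not $f$, since $1\notin\supp(f+n_2)$. So $F+n_2-an_1\in H$ by Lemma~\ref{three}, that is, some monomial of degree $F+n_2$ is divisible by $x_1^a$. This monomial lies outside $Q$, and hence divides $w$. Comparing it with
\[
F+n_2=(f+n_2)+(f+n_3)-n_3=a'n_1+(c-1)n_3+dn_4,
\]
we find $(a-a')n_1\in\langle n_3,n_4\rangle$. As $0\le a-a'<\alpha_1$, this means that $a'=a$.

Thus $\deg w=F+n_2$. All other monomials outside $Q$ have smaller degree, so $F+n_2$ has UF. Then $f+n_3=an_1+dn_4$ and $dn_4$ have UF too, and $\alpha_4=d+1$ by \eqref{r4}. This proves (i).

\smallskip
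{\em Step 4.} The degrees of $x_3^c$ and of the divisors of $w$ have UF and lie in $\Ap(n_2,H)$. So the monomials outside $Q$ correspond bijectively to $\Ap(n_2,H)$, and
\[
n_2=\dim_KS/Q=(a+1)c(d+1)+1.
\]
This proves (ii). We conclude as in \cite{HW}. The binomials in (iii) are the RF-relations \eqref{r1}--\eqref{r5}. They generate an ideal $J\subset I_H$ with $(J,x_2)=Q$. Comparing colengths gives $(J,x_2)=(I_H,x_2)$. As $I_H$ is prime, we get $I_H=J+x_2I_H$, and so $I_H=J$ by Nakayama's lemma. No generator is redundant, because modulo $x_2$ they become monomials none of which divides another.
\end{proof}

\begin{Remark}
Conversely, let $H$ be any $4$-generated numerical semigroup such that $F/2\in\PF(H)$ has an RF-matrix as in (i). Then \eqref{r1}--\eqref{r5} hold with $a'=a$, and $\deg w=F+n_2$. For $f'\in\PF(H)$, a monomial of degree $f'+n_2$ lies outside $Q$, so $f'=F/2$ or $F-f'\in H$. Hence $\PF(H)=\{F/2,F\}$, that is, $H$ is pseudo-symmetric.
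\end{Remark}

\section{A counting proof that $\type(H)\le3$}

This section uses only Lemma~\ref{three} and Lemma~\ref{pure}(i).

\begin{Theorem}[{\cite{Mo}, \cite[\S 5]{HW}}]\label{type}
An almost symmetric numerical semigroup with $4$ minimal generators has type at most $3$.
\end{Theorem}

\begin{proof}
For $h\in X$ put $\sigma_h=|\supp(h)|$ and $\rho_h=|R(h)|$. Exactly $\rho_h$ pairs $(f,i)$ with $f\in\PF'(H)$ satisfy $f+n_i=h$. Hence $\sum_{h\in X}\rho_h=4p$.

To each of the $12p$ triples $(f,i,j)$ with $f\in\PF'(H)$ and $i\ne j$ we attach the integer $z=f+n_i-n_j$, and we sort the triples by Lemma~\ref{three}. There are $\sum\rho_h\sigma_h$ triples with $z\in H$. There are equally many with $F-z\in H$, because the involution $(f,i,j)\mapsto(F-f,j,i)$ replaces $z$ by $F-z$. Finally, there are $\sum\rho_h(\rho_h-1)$ triples with $z\in\PF'(H)$. Therefore
\[
12p=\sum_{h\in X}\rho_h(2\sigma_h+\rho_h-1).
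\]
Subtracting this from $16p=\sum4\rho_h$, we obtain
\begin{equation}\label{count}
4p=\sum_{h\in X}\rho_h(5-2\sigma_h-\rho_h).
\end{equation}
A summand with $\sigma_h\ge2$ is at most $0$. A summand with $\sigma_h=1$ equals $\rho_h(3-\rho_h)\le2$, and by Lemma~\ref{pure}(i) there are at most $4$ of these. Hence $4p\le8$, that is, $\type(H)\le3$.
\end{proof}

If $p=2$, then in \eqref{count} there must be $4$ summands with $\sigma_h=1$, and no summand can be negative. This gives the two facts on RF-matrices which we need below, cf.\ \cite[\S\S 3 and 5]{HW}.

\begin{Corollary}\label{equality}
Let $H$ be almost symmetric of type $3$. Then $(\alpha_k-1)n_k\in X$ for every $k$, and $|\supp(h)|\le2$ for every $h\in X$.
\end{Corollary}

\begin{Example}
For $H=\langle5,6,8,9\rangle$ we have $\PF'(H)=\{3,4\}$ and $X=\{8,9,\ldots,13\}$. The pairs $(\sigma_h,\rho_h)$ are, in this order,
\[
(1,1),\ (1,2),\ (1,1),\ (2,1),\ (1,2),\ (2,1),
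\]
and \eqref{count} reads $8=2+2+2+0+2+0$.
\end{Example}

\section{On the generators of $I_H$}

For $s\in\ZZ$ let $G(s)$ be the graph on the vertex set $\supp(s)$ in which $i\ne j$ are adjacent if $s-n_i-n_j\in H$. We write $\kappa(G)$ for the number of connected components of a graph $G$. If $0\ne s\in H$, then the variables of a monomial of degree $s$ all belong to one component of $G(s)$, and every component arises in this way. So a difference of two such monomials {\em joins} two components, possibly equal. We recall a standard fact, see \cite{R}, \cite{BH}.

\begin{Lemma}\label{graph}
For each $0\ne s\in H$ choose $\kappa(G(s))-1$ binomials of degree $s$ which join the components of $G(s)$ into a tree. Together they generate $I_H$ minimally.
\end{Lemma}

\begin{proof}
The space $(\mm I_H)_s$ is spanned by the differences of monomials of degree $s$ with a common variable. Two monomials are linked by a chain of such pairs exactly when they belong to the same component. So $(I_H/\mm I_H)_s$ is the space of formal linear combinations of the components with coefficient sum $0$. Now apply Nakayama's lemma.
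\end{proof}

Let $G^+(s)$ be obtained from $G(s)$ by adding an edge $ij$ whenever $i\neq j$ and $s=f+n_i+n_j$ with $f\in\PF'(H)$. Note that $i,j\in\supp(s)$ in this case. Rows $i$ and $j$ of $\RF(f)$ give monomials $u_i$ and $u_j$ of degrees $f+n_i$ and $f+n_j$. If $i$ and $j$ lie in different components of $G(s)$, then $x_ju_i$ and $x_iu_j$ are coprime, and $x_ju_i-x_iu_j$ is an RF-relation joining these components. Thus in Lemma~\ref{graph} we may begin with
\[
\gamma(s)=\kappa(G(s))-\kappa(G^+(s))
\]
RF-relations of degree $s$, after which only the components of $G^+(s)$ remain to be joined.

Put $s^*=F+n_1+n_2+n_3+n_4-s$. If $\{i,j,k,l\}=\{1,2,3,4\}$, then $s-n_i-n_j$ and $s^*-n_k-n_l$ add up to $F$. So for almost symmetric $H$, Lemma~\ref{three} says that
\begin{equation}\label{dual}
kl \text{ is an edge of } G(s^*)\iff ij\text{ is not an edge of }G^+(s).
\end{equation}
The pairing of $s$ with $s^*$ and the inequality $\mu(I_H)\ge3p$ were obtained in \cite[\S 6]{HW} from a mapping cone. Here is an elementary substitute.

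\begin{Proposition}\label{mu}
Let $H$ be almost symmetric. Then $\sum_s\gamma(s)=3p$. Consequently
\[
\mu(I_H)=3p+\sum_{0\ne s\in H}\bigl(\kappa(G^+(s))-1\bigr),
\]
and if $\mu(I_H)=3p$, then RF-relations generate $I_H$.
\end{Proposition}

\begin{proof}
In this proof we regard all graphs as graphs on $\{1,2,3,4\}$, by adding isolated vertices. This does not change $\gamma(s)$. For a graph $G$ with $m$ edges, let $G^*$ have the edge $kl$ exactly when the complementary pair $ij$ is not an edge of $G$. Then
\begin{equation}\label{euler}
\kappa(G^*)=\kappa(G)+m-3.
\end{equation}
Indeed, if $m\le2$, then $\kappa(G)=4-m$ and $G^*$ is connected. The case $m\ge4$ follows by exchanging $G$ and $G^*$. If $m=3$, then either both graphs contain a triangle or both are trees.

Let $\nu(s)$ be the number of edges added to $G(s)$ to form $G^+(s)$. Clearly $\sum_s\nu(s)=6p$. By \eqref{dual}, applied to $s$ and to $s^*$, we have $G(s^*)=G^+(s)^*$ and $G^+(s^*)=G(s)^*$. So \eqref{euler} gives $\gamma(s)+\gamma(s^*)=\nu(s)$. Summing over $s\in\ZZ$ we get $2\sum_s\gamma(s)=6p$. The other assertions follow from Lemma~\ref{graph}.
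\end{proof}

We now prove the last part of the structure theorem, together with a criterion for the seventh generator.

\begin{Theorem}[{cf.\ \cite[\S 6]{HW}, \cite{E}}]\label{seven}
Let $H$ be almost symmetric of type $3$. Then $I_H$ is minimally generated by $6$ or $7$ RF-relations. If $n_1<n_2<n_3<n_4$, then $\mu(I_H)=7$ if and only if
\[
n_1+n_4=n_2+n_3\quad\text{and}\quad n_2-n_1,\ n_3-n_1\notin\PF'(H).
\]
\end{Theorem}

\begin{proof}
We have to find all $0\ne s\in H$ for which $G^+(s)$ is disconnected. Fix such an $s$. The generators are not assumed to be ordered until Step 4.

\smallskip
{\em Step 1.} Suppose that $k$ is an isolated vertex of $G^+(s)$. Then $s=\lambda n_k$, and any other vertex gives a factorization of $s$ without $n_k$. So $\lambda\ge\alpha_k$. By Corollary~\ref{equality}, $(\alpha_k-1)n_k=f+n_i$ for some $f\in\PF'(H)$ and $i\ne k$. But then $s-n_i-n_k=f+(\lambda-\alpha_k)n_k$ lies in $H\cup\PF'(H)$, and $ik$ is an edge, a contradiction.

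Hence $G^+(s)$ consists of two disjoint edges, say $12$ and $34$. By \eqref{dual}, $G(s^*)$ is the $4$-cycle with edges $13$, $14$, $23$, $24$.

\smallskip
{\em Step 2.} Let $i$ be a vertex of this cycle, with neighbors $k$ and $l$. Since there is no triangle, we have factorizations
\[
s^*=an_i+bn_k=a'n_i+b'n_l
\]
with positive coefficients. Name the neighbors so that $a\le a'$, and put $\pi(i)=k$. From $bn_k=(a'-a)n_i+b'n_l$ we get $b\ge\alpha_k$. So $s^*=\alpha_kn_k+n_i+h$ with $h\in H$. For any $j\in R((\alpha_k-1)n_k)$ this becomes
\begin{equation}\label{star}
s^*=f+n_i+n_j+n_k+h\quad\text{with } f\in\PF'(H).
\end{equation}
Here $j\ne k$, and if $j\ne i$, then $i,j,k$ form a triangle in $G(s^*)$. As such a $j$ exists by Corollary~\ref{equality}, we conclude that $R((\alpha_k-1)n_k)=\{i\}$. Thus $k$ determines $i$, and $\pi$ is a permutation.

\smallskip
{\em Step 3.} Let $k$ be any index and $i=\pi^{-1}(k)$. By symmetry we may take $i=1$ and $k=3$. With $f'=F-f\in\PF'(H)$, equation \eqref{star} reads
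\begin{equation}\label{row}
f'+n_2=(s-n_3-n_4)+n_1+n_3+h.
\end{equation}
Since $s-n_3-n_4\in H\cup\PF'(H)$, the set $\supp(f'+n_2)$ contains $1$ and $3$. By Corollary~\ref{equality} it does not contain $4$, and so $s-2n_4\notin H$. As $k$ was arbitrary, we have $s-2n_l\notin H$ for every $l$. Now $s$ has a factorization in $n_1,n_2$ and another in $n_3,n_4$, so it is not a generator. It follows that
\[
s=n_1+n_2=n_3+n_4.
\]
Then \eqref{row} gives $f'+n_2=n_1+n_3+h$ and $f'+n_4=2n_1+h$. Using the same factorization of $h$ in both, we obtain two rows of an RF-matrix of $f'$ with difference $\pm(1,1,-1,-1)$. So $x_1x_2-x_3x_4$ is an RF-relation, and it joins the two components of $G^+(s)$.

\smallskip
{\em Step 4.} We have shown that $G^+(s)$ can be disconnected only if $2s=n_1+n_2+n_3+n_4$, and that one RF-relation then joins its components. By Proposition~\ref{mu}, $I_H$ is minimally generated by $6$ or $7$ RF-relations.

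If the generators are in increasing order, the equation found in Step 3 must be $s=n_1+n_4=n_2+n_3$. Whenever this equation holds, $14$ and $23$ are edges of $G(s)$. For the other four pairs, $s-n_i-n_j$ takes the values $\pm(n_2-n_1)$ and $\pm(n_3-n_1)$, none of which is in $H$. So $G^+(s)$ is disconnected exactly when neither $n_2-n_1$ nor $n_3-n_1$ lies in $\PF'(H)$.
\end{proof}

\begin{Example}
The following semigroups from \cite{HW} both satisfy $n_1+n_4=n_2+n_3$. For $H=\langle5,6,8,9\rangle$ we have $8-5\in\PF'(H)$, so $\mu(I_H)=6$. For $H=\langle18,21,23,26\rangle$ we have $\PF'(H)=\{31,66\}$, so $\mu(I_H)=7$.
\end{Example}

\begin{thebibliography}{EMMNSW}

\bibitem[BF]{BF} V. Barucci, R. Fr\"oberg, \textit{One-dimensional almost Gorenstein rings}, J. Algebra \textbf{188} (1997), 418--442.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \textit{Semigroup rings and simplicial complexes}, J. Pure Appl. Algebra \textbf{122} (1997), 185--208.

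\bibitem[E]{E} K. Eto, \textit{Almost Gorenstein monomial curves in affine four space}, J. Algebra \textbf{488} (2017), 362--387.

\bibitem[EMMNSW]{EMMNSW} K. Eto, N. Matsuoka, A. Moscariello, T. Numata, A. Sammartano, K.-i. Watanabe, \textit{The structure of almost symmetric almost complete intersection numerical semigroups}, arXiv:2609.24880.

\bibitem[HW]{HW} J. Herzog, K.-i. Watanabe, \textit{Almost symmetric numerical semigroups}, Semigroup Forum \textbf{98} (2019), 589--630. Numbering as in arXiv:1807.00134.

\bibitem[Ko]{Ko} J. Komeda, \textit{On the existence of Weierstrass points with a certain semigroup generated by 4 elements}, Tsukuba J. Math. \textbf{6} (1982), 237--270.

\bibitem[Mo]{Mo} A. Moscariello, \textit{On the type of an almost Gorenstein monomial curve}, J. Algebra \textbf{456} (2016), 266--277.

\bibitem[MS]{MS} A. Moscariello, F. Strazzanti, \textit{Nearly Gorenstein vs almost Gorenstein affine monomial curves}, arXiv:2003.05391.

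\bibitem[N]{N} H. Nari, \textit{Symmetries on almost symmetric numerical semigroups}, Semigroup Forum \textbf{86} (2013), 140--154.

\bibitem[R]{R} J. C. Rosales, \textit{An algorithmic method to compute a minimal relation for any numerical semigroup}, Internat. J. Algebra Comput. \textbf{6} (1996), 441--455.

\end{thebibliography}

\end{document}
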